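# Persistent periodic-orbit bunches: Action degeneracy to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long periodic orbits of a hyperbolic flow form bunches whose members differ by reconnections in self-encounters. We prove that their action degeneracy is far stronger than estimates for individual encounters suggest. Fix any $C^\infty$-compact family of hyperbolic flows, which may be infinite-dimensional. For all $A,\varepsilon>0$, the orbits of period at most $T$ fall into at most $\exp(T^\varepsilon)$ bunches within which periods, actions and stability exponents agree to $T^{-A}$, *for every member of the family at once*. Almost every orbit of an Anosov flow with entropy $h$ thus has $e^{hT-o(T)}$ such partners. No faster rate holds for all families. For two degrees of freedom and observables with $k$ derivatives, the bunches break up at the sharp tolerance $T^{1-k/2}$.

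## Introduction

A chaotic system has exponentially many periodic orbits, so many of their actions nearly coincide for lack of room. A slight change of the Hamiltonian can remove such an accident. Semiclassical theory relies on the coincidences that survive. Sieber and Richter [1] found a source of these in close self-encounters. Altland et al. [2] described the resulting bunches and their hierarchy, and argued that action differences within a bunch can be arbitrarily small. Such bunches underlie the semiclassical account of spectral universality [3].

Partner orbits have since been constructed rigorously by Huynh and Kunze for hyperbolic surfaces [4], and by Egidi and Knieper in variable negative curvature [5]. These works bound the action difference by a fixed power of the encounter width. Gutkin and Osipov [6] stressed robustness under perturbations, and found the sizes of bunches for the baker's map at fixed resolution. We shall see that exponentially large bunches require a width no smaller than a fixed power of $1/T$. For such bunches, estimates in terms of the width therefore stop at a fixed power of $1/T$.

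Here we reach every power, with one set of bunches serving a whole family of systems. Exact equality cannot be expected. Lengths have unbounded multiplicities in constant curvature [7], but they are exponentially separated for prevalent negatively curved metrics [8].

Let $M$ be a closed manifold of dimension $d+1$. Periodic orbits include repetitions, $\oint$ is the time integral over the period, and $J$ is the unstable Jacobian.

A *hyperbolic family* is a $C^\infty$-compact set $\mathcal X$ of vector fields on $M$. Each $X\in\mathcal X$ has a compact hyperbolic set $\Lambda_X$ without equilibria and of fixed unstable dimension. The periodic orbits $\gamma\subset\Lambda_{X_0}$ of a reference field $X_0\in\mathcal X$, with periods $T_\gamma$, label periodic orbits $\gamma_X\subset\Lambda_X$. We require two properties:

- Each $X_*\in\mathcal X$ has a neighbourhood in which every $\gamma_X$ is the continuation of $\gamma_{X_*}$ given by structural stability.
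- The period of $\gamma_X$ is at most a constant times $T_\gamma$.

For Anosov flows we take $\Lambda_X=M$. Examples are any $C^\infty$-compact set in a small $C^1$-neighbourhood of an Anosov field, and the geodesic flows of any $C^\infty$-compact set of negatively curved metrics, labelled by free homotopy classes.

Write $\Gamma(T)$ for the labels with $T_\gamma\le T$. For a set $\mathcal F$ of observables put
$$\Delta(\gamma,\gamma')=\sup_{X\in\mathcal X,\ f\in\mathcal F}\Big|\oint_{\gamma_X}f-\oint_{\gamma'_X}f\Big| .$$
The choice $f=1$ gives periods. For Hamiltonian flows, with nearby energy shells identified, the functions $p\cdot\dot q$ give actions.

Two orbits of $X_0$ are *$\delta$-rearrangements* of each other if both can be cut into $O(T)$ links of duration at most 1 that can be paired off, with paired links staying within distance $\delta$ and differing in duration by at most $\delta$. A *$(\delta,\eta)$-bunch* is a set of orbits any two of which are $\delta$-rearrangements with $\Delta\le\eta$.

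**Theorem 1.** *Let $\mathcal X$ be a hyperbolic family and let $\mathcal F$ be bounded in $C^\infty$. Let $A>0$, $0<\varepsilon<1$ and $0<\theta<\varepsilon/d$. For large $T$, the set $\Gamma(T)$ splits into at most $\exp(T^\varepsilon)$ $(T^{-\theta},T^{-A})$-bunches. Within each bunch we may also require*
$$|\log J(\gamma_X)-\log J(\gamma'_X)|\le T^{-A}\quad\text{for all }X\in\mathcal X .$$
*If $X_0$ is Anosov with topological entropy $h$, all but a fraction $\exp(-T^\varepsilon)$ of the orbits lie in bunches with at least $\exp(hT-3T^\varepsilon)$ members.*

In the next two theorems $X_0$ is a mixing volume-preserving Anosov flow. We give the primitive orbits with $T/2\le T_\gamma\le T$ the Hannay–Ozorio de Almeida weights $T_\gamma/J(\gamma)$. "Typical" means all of them except a vanishing fraction of the weight.

**Theorem 2.** *Let $\mathcal F$ be the unit ball of $C^k(M)$, $k\ge1$. Suppose that $d=2$ and $\mathcal X$ is a hyperbolic family of Anosov flows, or that $d$ is arbitrary and $\mathcal X=\{X_0\}$. Let $N(T,\eta)$ be the least number of sets of $\Delta$-diameter at most $\eta$ that cover $\Gamma(T)$. For every $a>-1$,*
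$$\lim_{T\to\infty}\frac{\log\log N(T,T^{-a})}{\log T}=\min\Big\{1,\frac{d(1+a)}{k}\Big\}.\tag{1}$$
*If $a<k/d-1$ and $0<\theta<1/d$, a typical orbit lies in a $(T^{-\theta},T^{-a})$-bunch with at least $e^{cT}$ members. If $a>k/d-1$, at most $\exp(T^{1-c})$ orbits of $\Gamma(T)$ are within $\Delta$-distance $T^{-a}$ of a typical orbit. Here $c>0$ is independent of $T$.*

**Theorem 3.** *(i) If $\theta>1/d$, a typical orbit has at most $\exp(T^{1-c})$ $T^{-\theta}$-rearrangements in $\Gamma(T)$.*

*(ii) Let $\omega(T)>0$ decay faster than every power. There is a hyperbolic family of time changes of $X_0$ with the following property. As $T\to\infty$ through integers, a typical orbit has at most $\exp(T^{1-c})$ partners in $\Gamma(T)$ whose periods agree with its own to $\omega(T)$ throughout the family.*

For a single flow, our upper bounds follow from piecewise polynomial approximation in the manner of Kolmogorov and Tikhomirov [9]. The closest precedent for (1) is the emergence exponent of Berger and Bochi [10], which concerns the ergodic measures of a single map and Lipschitz observables.

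The main difficulty is the family. Its orbits move nonlinearly with $X$, and it is too large to be sampled by a net. We adapt the summability technique of Cohen and DeVore for widths of holomorphic images [11]. Holomorphy is not available here, and Lemma 2 takes its place.

## Continuation as a stable fixed-point problem

We use structural stability, expansivity, the closing lemma and the Hölder continuity of the hyperbolic splitting [12]. We also use that the weak stable and unstable bundles of a smooth three-dimensional Anosov flow are $C^1$ [13]. Constants $C,c>0$ may change from line to line.

Fix $X_*\in\mathcal X$ and put $\Lambda=\Lambda_{X_*}$. Choose finitely many smooth transverse discs, each a copy of $\{|x|\le3\}\subset\mathbb R^d$, such that every orbit segment of unit duration in $\Lambda$ meets one of them at $|x|<1$. Let $Y$ be the disjoint union, over the discs, of the sets $\Lambda\cap\{|x|\le2\}$. Functions on $Y$ carry the algebra norm
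$$\|g\|_\alpha=\sup|g|+[g]_\alpha,$$
where the Hölder seminorm compares points of the same disc.

The weak bundles cut out projections $\Pi^u+\Pi^s=1$ on the tangent spaces of the discs. For $X$ near $X_*$, continuation moves a crossing $x\in Y$ to a crossing $x+\xi_X(x)$ of the same disc, and $\sup|\xi_X|\to0$ as $X\to X_*$.

Take $\tau$ large. By compactness there are finitely many local holonomies $P_\nu$ into the inner discs $|x|<1$, with flight times in $[\tau-1,\tau+2]$. We can choose smooth cutoffs $\chi_\nu\ge0$, supported in their domains, that sum to 1 on $Y$. Do the same backwards in time. Put $\Pi_\nu=\Pi^u$ for forward holonomies and $\Pi_\nu=\Pi^s$ for backward ones. Then $\sum_\nu\chi_\nu\Pi_\nu=1$.

The perturbed holonomies $P^X_\nu$ tend to $P_\nu$ in $C^\infty$ as $X\to X_*$, and they map continued crossings to continued crossings. Hence $\xi=\xi_X$ satisfies
$$\xi(P_\nu x)=P'_\nu(x)\,\xi(x)+e^X_\nu(x,\xi(x)),$$
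where
$$e^X_\nu(x,v)=(P^X_\nu-P_\nu)(x+v)+\int_0^1(1-t)\,P''_\nu(x+tv)[v,v]\,dt .\tag{2}$$
Multiply by $Q_\nu=\chi_\nu\Pi_\nu(P'_\nu)^{-1}$ and sum over $\nu$. With $L\xi=\sum_\nu Q_\nu\cdot(\xi\circ P_\nu)$, this gives
$$(1-L)\xi=-\sum_\nu Q_\nu\, e^X_\nu(\cdot,\xi).\tag{3}$$

**Lemma 1.** *For some $\alpha\in(0,1)$ and large $\tau$, the operator $1-L$ has a bounded inverse both in the supremum norm and in $\|\cdot\|_\alpha$. For Anosov flows with $d=2$, every $\alpha<1$ is allowed.*

*Proof.* Hyperbolicity gives $\|\Pi_\nu(P'_\nu)^{-1}\|\le Ce^{-\lambda\tau}$ and $\|P'_\nu\|\le Ce^{\mu\tau}$ on $Y$, with $C$ independent of $\tau$. Choose $\alpha<\lambda/\mu$ such that $\Pi^u$ is $\alpha$-Hölder. Then
$$q=\sup_{\nu,x}\|\Pi_\nu(P'_\nu)^{-1}\|\,\big(1+\|P'_\nu\|^\alpha\big)\longrightarrow0\qquad(\tau\to\infty).$$
For Anosov flows with $d=2$ we have $\|\Pi_\nu(P'_\nu)^{-1}\|\,\|P'_\nu\|\le C$ pointwise, and $\Pi^u$ is $C^1$. Any $\alpha<1$ will then do.

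Fix $\tau$ with $q<1/8$. Since $\sum_\nu\chi_\nu=2$, we have $\sup|L\xi|\le\frac14\sup|\xi|$. Sufficiently close points obey $|P_\nu x-P_\nu x'|\le2\|P'_\nu(x)\|\,|x-x'|$, and the other pairs are controlled by the supremum norm. Thus
$$[L\xi]_\alpha\le\tfrac12[\xi]_\alpha+C_\tau\sup|\xi| .$$
So $L$ also contracts the equivalent norm $[\xi]_\alpha+4C_\tau\sup|\xi|$. ∎

Equation (3) now reads $\xi=\mathcal T_X\xi$, with
$$\mathcal T_X\xi=-(1-L)^{-1}\sum_\nu Q_\nu\, e^X_\nu(\cdot,\xi).$$
By (2), $|\partial_ve^X_\nu|\le C(|v|+\|P_\nu^X-P_\nu\|_{C^1})$, and $e^X_\nu(\cdot,0)\to0$ as $X\to X_*$. For $X$ near $X_*$, the map $\mathcal T_X$ is therefore a $\frac12$-contraction of a fixed small supremum-norm ball, and that ball contains $\xi_X$. Consequently
$$\xi_X=\lim_{j\to\infty}\mathcal T_X^{\,j}0\quad\text{uniformly in }x\text{ and }X.\tag{4}$$

## Approximating all continuations at once

Fix $0<p<1$. For a set $K$ in a complex Banach algebra, define
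$$\sigma(K)=\inf\Big\{\sum_i\|g_i\|^p:\ K\subset\Big\{\sum_ic_ig_i:\ |c_i|\le1\Big\}\Big\}.$$
Concatenating, multiplying and transforming the sequences $(g_i)$ gives
$$\sigma(K+K')\le\sigma(K)+\sigma(K'),\qquad\sigma(KK')\le\sigma(K)\sigma(K'),\qquad\sigma(BK)\le\|B\|^p\sigma(K)\tag{5}$$
for bounded linear $B$. The first rule extends to countable sums.

The enclosing sets are closed, convex and invariant under scalars of modulus at most 1. Hence neither averaging nor multiplying by such scalars increases $\sigma$, even when the scalar varies from element to element. Also $\|g\|^p\le\sigma(K)$ for $g\in K$.

We use the norm $\|\cdot\|_\alpha$ unless stated otherwise. For vector functions, $\sigma$ refers to the set of all their components.

**Lemma 2.** *There are $r$ and $C$ with the following property. Let $K$ be a set of $\mathbb R^d$-valued functions on $Y$ with $\sigma(K)\le1$. Consider all functions $x\mapsto\psi(x+t\xi(x))$ with $\xi\in K$, $0\le t\le1$, and $\psi$ $2\pi$-periodic in each variable with $\|\psi\|_{C^r}\le1$. This set has $\sigma\le C$.*

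*Proof.* Fix $m\in\mathbb Z^d$ and put $\rho=(1+|m|)^{-1/\alpha}$. Take a partition of unity on $Y$ with $O(\rho^{-d})$ members $\pi_w$. Each has Lipschitz constant $O(1/\rho)$ and is supported within $\rho$ of a point $x_w\in Y$. On the $2\rho$-ball about $x_w$ in $Y$, use the algebra norm
$$\|g\|_w=\sup|g|+\rho^\alpha[g]_\alpha .$$
The map $g\mapsto g-g(x_w)$ from $\|\cdot\|_\alpha$ to $\|\cdot\|_w$ has norm $O(\rho^\alpha)$. Multiplication by $\pi_w$, from $\|\cdot\|_w$ back to $\|\cdot\|_\alpha$, has norm $O(\rho^{-\alpha})$.

Since $|m|\rho^\alpha\le1$, the functions $itm\cdot(\xi-\xi(x_w))$ form a set with $\sigma\le C_1$ in the local norm, with $C_1$ independent of $m$ and $w$. By (5), their exponentials form a set with
$$\sigma\le\sum_{l\ge0}C_1^l\,(l!)^{-p}<\infty .$$
Now write
$$e^{itm\cdot\xi}=\sum_w e^{itm\cdot\xi(x_w)}\,\pi_w\,e^{itm\cdot(\xi-\xi(x_w))}.$$
The first factor in each term is a scalar of modulus 1, because $\xi$ is real. Therefore
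$$\sigma\{e^{itm\cdot\xi}\}\le C\rho^{-d-\alpha p}\le C(1+|m|)^{d/\alpha+1}.$$

Finally expand $\psi$ in a Fourier series. We have $|\hat\psi(m)|\le C(1+|m|)^{-r}$ and $\|e^{im\cdot x}\|_\alpha\le C(1+|m|)$. The set in the lemma thus has
$$\sigma\le C\sum_m(1+|m|)^{-rp+d/\alpha+2}.$$
This is finite once $rp>d/\alpha+d+2$. ∎

**Proposition 3.** *For each $p\in(0,1)$ there is a neighbourhood $\mathcal U$ of $X_*$ in $\mathcal X$ on which $\|\xi_X\|_\alpha\le C$ and the following holds. For every $n\ge1$ there is a real function space $V$ of dimension at most $2n$ that approximates every component of every $\xi_X$, $X\in\mathcal U$, with uniform error at most $2n^{1-1/p}$.*

*Proof.* Put $K_j=\{\mathcal T_X^{\,j}0:X\in\mathcal U\}$. Cut off $P^X_\nu-P_\nu$ and $P''_\nu$ outside a fixed neighbourhood of the region where they are evaluated, and extend them periodically. Let $\beta$ bound the $C^r$ norms of the resulting differences $P^X_\nu-P_\nu$ for $X\in\mathcal U$.

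If $\sigma(K_j)\le1$, then (2), (5) and Lemmas 1 and 2 give
$$\sigma(K_{j+1})\le C_2\big(\beta^p+\sigma(K_j)^2\big).$$
Here $C_2\ge1$ is independent of $j$ and stays fixed when $\mathcal U$ shrinks. Put $s=1/(2C_2)$, and shrink $\mathcal U$ until $C_2\beta^p\le s/2$. Since $\sigma(K_0)=0$, induction gives $\sigma(K_j)\le s<1$ for all $j$. The Hölder bound passes to the limit (4).

Given $n$, use (4) to choose $j$ such that all the iterates are uniformly within $n^{1-1/p}$ of their limits. Enclose $K_j$ using a sequence with $\sum\|g_i\|_\alpha^p\le1$, ordered by decreasing norm. Then $\|g_n\|_\alpha\le n^{-1/p}$, and so
$$\sum_{i>n}\|g_i\|_\alpha\le\|g_n\|_\alpha^{1-p}\le n^{1-1/p}.$$
Let $V$ be spanned by the real and imaginary parts of $g_1,\dots,g_n$. ∎

## Links and self-encounters

Take the section $Y$ for $X_*=X_0$, and cut each orbit at its crossings with $Y$. An orbit in $\Gamma(T)$ breaks into $O(T)$ links of duration at most 1.

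Divide $Y$ into $O(\delta^{-d})$ cells of diameter a small constant times $\delta$. The *type* of a link consists of its starting cell and of $\lfloor\text{duration}/\delta\rfloor$. Links of the same type stay within $\delta$ of each other.

Only $O(1)$ types start in a given cell. Indeed, one chosen orbit through the cell crosses the discs $O(1)$ times in a bounded time. By transversality, every link from that cell ends within time $O(\delta)$ of one of those crossings.

Record how many links of each type an orbit has. The number of possible records is at most
$$\exp(C\delta^{-d}\log T),\tag{6}$$
and orbits with the same record are $\delta$-rearrangements of each other. This is the block count of [6], adapted to flows.

Such orbits are related by the switching described in [2]. Where $\gamma'$ leaves one passage of $\gamma$ for a different one, those two passages are within $O(\delta)$ of each other. They then stay within $\delta^{1/2}$ for a time of order at least $\log(1/\delta)$, which is a close self-encounter.

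## Persistent bunches

Return to an arbitrary $X_*\in\mathcal X$. We first express orbit integrals as sums over crossings.

**Lemma 4.** *For $X$ near $X_*$ and $f\in C^k(M)$, there is a function $\psi$ on the discs with $\|\psi\|_{C^k}\le C\|f\|_{C^k}$ such that, for every $\gamma$,*
$$\oint_{\gamma_X}f=\sum_{x\in\gamma_{X_*}\cap Y}\psi(x+\xi_X(x)).\tag{7}$$
*Crossings are counted with repetition.*

*Proof.* Let $\zeta\ge0$ be smooth on the discs, equal to 1 for $|y|\le5/4$ and to 0 for $|y|\ge3/2$. Let $b\ge0$ be smooth and compactly supported on $\mathbb R$, and equal to 1 on $[-2,2]$. Put
$$W(z)=\sum_{(y,t):\ \varphi^X_ty=z}\zeta(y)\,b(t),$$
where $\varphi^X_t$ is the flow of $X$. By transversality $W$ is smooth, with bounds uniform in $X$, and $W\ge1$ near $\Lambda$.

Choose a smooth function $g$ with $g(s)=1/s$ for $s\ge1$, and set
$$\psi(y)=\zeta(y)\int b(t)\,\big(f\cdot g(W)\big)(\varphi^X_ty)\,dt .$$
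Summing $\psi$ over the crossings of $\gamma_X$ gives $\oint f\,g(W)\,W=\oint f$. Each crossing in the support of $\zeta$ is the continuation of exactly one crossing in $Y$. ∎

**Proposition 5.** *Let $k\ge1$ and $\epsilon>0$, and let $\alpha$ be as in Lemma 1. There is a neighbourhood $\mathcal U$ of $X_*$ such that, for $T\ge1$ and $0<\rho<1/2$, the set $\Gamma(T)$ splits into at most $\exp(C\rho^{-d/\alpha-\epsilon})$ classes within which*
$$\Big|\oint_{\gamma_X}f-\oint_{\gamma'_X}f\Big|\le CT\rho^k\qquad(X\in\mathcal U,\ \|f\|_{C^k}\le1).$$
*If $\mathcal X$ consists of one flow, we may take $\alpha=1$.*

*Proof.* Choose $p$ with $k^2p/(1-p)\le\epsilon/2$. Apply Proposition 3 with $n=\lceil\rho^{-kp/(1-p)}\rceil$, so that the approximation error is at most $2\rho^k$. Add the constants and the coordinate functions to $V$.

Divide $Y$ into $O(\rho^{-d/\alpha})$ cells of diameter at most $\rho^{1/\alpha}$. On each cell, $y=x+\xi_X(x)$ varies by $O(\rho)$. For a single flow $\xi_X=0$, so this also holds with $\alpha=1$.

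On a cell, Taylor's theorem replaces $\psi(y)$ by a polynomial in $y$ of degree less than $k$, with bounded coefficients and error $O(\rho^k)$. Replacing $\xi_X$ in that polynomial by its approximant costs another $O(\rho^k)$. Hence every function $\psi(x+\xi_X(x))$ arising in (7) lies uniformly within $C\rho^k$ of the space
$$E=\operatorname{span}\{\mathbf 1_{\rm cell}\,v_1\cdots v_{k-1}:\ v_i\in V\}.$$
This space does not depend on $X$ or $f$, and its dimension is
$$D\le C\rho^{-d/\alpha}n^{k-1}\le C\rho^{-d/\alpha-\epsilon/2}.$$

By Auerbach's lemma, $E$ has a basis $e_1,\dots,e_D$ of supremum norm 1 whose coefficient functionals also have norm 1. Each sum $\sum_{x\in\gamma_{X_*}\cap Y}e_l(x)$ lies in $[-CT,CT]$. Divide this range into intervals of length $T\rho^k/D$, and record the interval for each $l$. The number of records is at most
$$(CD\rho^{-k})^D\le\exp(C\rho^{-d/\alpha-\epsilon}).$$
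The approximant in $E$ is bounded, so its coefficients are bounded. Its sums over two orbits with the same record therefore differ by $O(T\rho^k)$. The approximation errors at the $O(T)$ crossings contribute another $O(T\rho^k)$. ∎

*Proof of Theorem 1.* For each $X_*$, choose $k$ so large that $(A+2)(d/\alpha+1)/k<\varepsilon/2$. Apply Proposition 5 with $\epsilon=1$ and $\rho^k=T^{-A-2}$. This gives at most $\exp(CT^{\varepsilon/2})$ classes, with differences $O(T^{-A-1})$ for $f\in\mathcal F$.

Finitely many of the neighbourhoods cover $\mathcal X$, and they do not depend on $T$. Intersect the corresponding partitions with each other and with the partition (6) for $\delta=T^{-\theta}$. For large $T$ the resulting classes are $(T^{-\theta},T^{-A})$-bunches, and their number is at most
$$\exp\big(CT^{\varepsilon/2}+CT^{d\theta}\log T\big).$$

To include $J$, use the standard lift to the bundle of tangent planes with the dimension of the weak unstable bundle $E^{cu}$. The planes $E^{cu}(x)$, $x\in\Lambda_X$, form a compact invariant set. It is hyperbolic, since the new directions $\operatorname{Hom}(E^{cu},E^s)$ are contracted exponentially. By continuity of $E^{cu}$ and uniqueness of shadowing, lifting commutes with continuation. So the lifts form a hyperbolic family.

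Now $\log J(\gamma_X)$ is the integral, along the lifted orbit, of the rate at which the flow expands volume in the plane. These rates form a $C^\infty$-bounded set of functions. Proposition 5 for the lifted family therefore adds only another factor $\exp(CT^{\varepsilon/2})$. The total is at most $\exp(T^\varepsilon)$ for large $T$.

Finally, give the orbits any nonnegative weights. The bunches that each carry less than a fraction $\exp(-2T^\varepsilon)$ of the weight carry together at most a fraction $\exp(-T^\varepsilon)$. Equal weights and the bound $\#\Gamma(T)\ge ce^{hT}/T$ [14] give the last assertion. ∎

## Nested bunches

Apply Theorem 1 with $\varepsilon/2$ in place of $\varepsilon$, for $A=1,\dots,A_0$, and intersect the partitions successively. The result is a tree with at most $\exp(T^\varepsilon)$ bunches on each level. Level $A$ has tolerance $T^{-A}$. For an Anosov flow, almost every orbit keeps $e^{hT-o(T)}$ partners on every level.

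Letting $A_0$ grow slowly enough with $T$ gives bunches with $\Delta=O(T^{-\infty})$. The hierarchy of [2] gains accuracy by passing to longer orbits, whereas all levels of this tree have the same period bound. All our records are built from sums over crossings, so the bounds on the number of bunches also hold for pseudo-orbits of total period at most $T$.

## Break-up of bunches

Now let $\varphi_t$ be the mixing volume-preserving Anosov flow of $X_0$. Fix a small radius $r_0$. For a time interval $I$, let $B_I(x)$ be the set of points that stay within $r_0$ of the orbit of $x$ during $I$. Let $J_I(x)$ be the unstable Jacobian of that segment. We use three standard facts.

- **Volume lemma** [15]. We have $\operatorname{vol}B_I(x)\asymp1/J_I(x)$, and $J_I\asymp J_I(x)$ on $B_I(x)$. The same holds with radius $r_0/2$ or $2r_0$.
- **Exponential shadowing** [12]. If $y\in B_{[t_1,t_2]}(x)$, there is $|v|\le1$ such that $\operatorname{dist}(\varphi_{s+v}y,\varphi_sx)\le C(e^{-\lambda(s-t_1)}+e^{-\lambda(t_2-s)})$ for all $s\in[t_1,t_2]$.
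- **Sum rule** [16]. Over primitive orbits, $\sum_{T/2\le T_\gamma\le T}T_\gamma/J(\gamma)\sim T/2$.

Fix $t_0>0$ such that $\operatorname{dist}(x,\varphi_tx)\ge c|t|$ for $|t|\le t_0$. Let $R(\rho)$ be the set of $z$ with $\operatorname{dist}(z,\varphi_tz)\le\rho$ for some $t_0\le|t|\le T$.

**Lemma 6.** *For small $\rho$, $\operatorname{vol}R(\rho)\le C(T\rho^d+\rho^c)$.*

*Proof.* By reversing the flow, it suffices to treat $t>0$. Let $R_j(\rho)$ be the part with $t\in[j,j+1]$. By the closing lemma, it lies within $C\rho$ of the periodic orbits of period at most $j+2$. Hence
$$\operatorname{vol}R_j(\rho)\le Ce^{Cj}\rho^d.\tag{8}$$

Put $\ell=\lambda^{-1}\log(1/\rho)$ and $I=[-\ell,\ell]$. We claim that
$$\operatorname{vol}R_j(\rho)\le C\rho^d\qquad(j\ge2\ell).\tag{9}$$
Cover $M$ by balls $B_i=B_I(x_i)$ whose half-radius balls are disjoint. Then $\sum_i\operatorname{vol}B_i\le C$. Take a similar cover $(B''_l)$ for the interval $[\ell,j-\ell]$.

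A nonempty set $B_i\cap B''_l\cap\varphi_{-j}B_{i'}$ lies in a ball of radius $2r_0$ for the interval $[-\ell,j+\ell]$. Since $J$ is multiplicative, its volume is at most $C$ times the product of the three volumes. Summing over $l$ gives
$$\operatorname{vol}(B_i\cap\varphi_{-j}B_{i'})\le C\operatorname{vol}B_i\,\operatorname{vol}B_{i'} .$$

By exponential shadowing, $B_i$ lies within $C\rho$ of the arc $\varphi_{[-1,1]}x_i$. If $B_i\cap\varphi_{-j}B_{i'}$ meets $R_j(\rho)$, then $B_{i'}$ lies within $C\rho$ of $\varphi_{[-5,5]}x_i$. For fixed $i$, these $B_{i'}$ have total volume $O(\rho^d)$, because their half-radius balls are disjoint. Summing over $i$ proves (9).

Use (8) for $j\le c_1\log(1/\rho)$, with $c_1$ small, and use (9) for $j\ge2\ell$. For the $O(\log(1/\rho))$ remaining values of $j$, use (9) with the larger scale $\rho^{c_1\lambda/2}$. Summing over $j$ proves the lemma. ∎

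Fix $\epsilon>0$ and put $\rho=T^{-(1+\epsilon)/d}$. Call a time $s$ on $\gamma$ *crowded* if $\operatorname{dist}(\gamma(s),\gamma(s+t))\le\rho$ for some $t_0\le|t|\le T_\gamma/2$. Let $b_\gamma$ be the measure of the crowded times in one period.

**Lemma 7.** *For every sufficiently small $c>0$, typical orbits have $b_\gamma\le T^{1-c}$.*

*Proof.* Consider primitive orbits with periods in a window $[u,u+r_0]$, where $T/2\le u\le T$. For a crowded time $s$ with $t>0$, take the ball $B_{[0,u]}(\gamma(s-u/4))$. Its volume is comparable to $1/J(\gamma)$. Both $s$ and $s+t$ lie at least $u/5$ from the ends of the segment. By exponential shadowing, the ball is contained in $\varphi_{-u/4}R(C\rho)$.

By expansivity, a given point belongs to such balls for at most one $\gamma$ in the window, and for a set of times $s$ of bounded measure. For $t<0$ the same holds with $3u/4$ in place of $u/4$.

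Integrate over $s$ and sum over the $O(T)$ windows. Lemma 6 gives
$$\sum_\gamma b_\gamma/J(\gamma)\le CT\operatorname{vol}R(C\rho)\le CT^{1-2c}.$$
The orbits with $b_\gamma>T^{1-c}$ therefore have total weight $O(T^{1-c})$. By the sum rule this is a vanishing fraction. ∎

Let $C_3$ exceed 1 plus the Lipschitz constant of $\varphi_1$. Let $U$ be the $\rho/C_3$-neighbourhood of the uncrowded part of $\gamma$. Mollification gives a function $0\le f_\gamma\le1$, supported in $U$ and equal to 1 on that part, with
$$\|f_\gamma\|_{C^k}\le C_k\rho^{-k}\quad\text{for all }k .$$

**Lemma 8.** *Suppose $b_\gamma\le T^{1-c}$. For some $c'>0$ and large $T$, at most $\exp(T^{1-c'})$ orbits $\gamma'\in\Gamma(T)$ satisfy*
$$|T_\gamma-T_{\gamma'}|\le T^{1-c},\qquad\Big|\oint_\gamma f_\gamma-\oint_{\gamma'}f_\gamma\Big|\le T^{1-c}.\tag{10}$$

*Proof.* By (10), $\gamma'$ spends time at most $3T^{1-c}$ outside $U$. By averaging, we can choose its time origin so that $\gamma'(j)\notin U$ for at most $3T^{1-c}+1$ of the integers $0\le j<T_{\gamma'}$. Call the other integers good. For each good $j$, choose an uncrowded $s_j$ with $\operatorname{dist}(\gamma'(j),\gamma(s_j))\le\rho/C_3$.

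If $j$ and $j+1$ are both good, then $\operatorname{dist}(\gamma(s_j+1),\gamma(s_{j+1}))\le\rho$. Since $s_{j+1}$ is uncrowded, this forces
$$s_{j+1}=s_j+1+O(\rho)\pmod{T_\gamma}.$$

Split the good integers into runs of consecutive integers, each of length at most $\rho^{-1/2}$. This needs $O(T^{1-c}+T\rho^{1/2})$ runs. Record the endpoints of the runs. Record also, to accuracy $\rho$, the first $s_j$ of each run, the point $\gamma'(j)$ for each bad $j$, and the period $T_{\gamma'}$.

Each item has polynomially many possible values, so there are at most $\exp(T^{1-c'})$ records. A record fixes $\gamma'$ to accuracy $O(\rho^{1/2})$ throughout its period. By expansivity it determines $\gamma'$. ∎

*Proof of Theorem 2.* Apply Proposition 5 with $\rho^k$ a small constant times $T^{-1-a}$, and cover $\mathcal X$ by finitely many neighbourhoods. In both cases of the theorem $\alpha$ can be taken arbitrarily close to 1, so
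$$\log N(T,T^{-a})\le T^{d(1+a)/k+o(1)}.$$
Together with $\#\Gamma(T)\le e^{CT}$, this gives the upper bound in (1).

If $a<k/d-1$ and $\theta<1/d$, refining by (6) leaves at most $\exp(T^{1-c})$ bunches. A typical orbit then lies in a bunch carrying a fraction at least $\exp(-2T^{1-c})$ of the weight. A single orbit carries a fraction $O(e^{-\lambda T/2})$, so that bunch is exponentially large.

If $a>k/d-1$, choose $\epsilon$ and $c$ in Lemma 7 so small that $T^{-a}\rho^{-k}=o(T^{1-c})$. Then $\Delta(\gamma,\gamma')\le T^{-a}$ implies (10), and Lemma 8 gives the asserted break-up. There are exponentially many typical orbits, so in this range
$$N(T,T^{-a})\ge e^{cT}.\tag{11}$$

For $-1<a\le k/d-1$, take $a'>k/d-1$ and put $T_1=T^{(1+a)/(1+a')}$. Repeat each orbit of $\Gamma(T_1)$ exactly $m=\lfloor T/T_1\rfloor$ times. This multiplies $\Delta$ by $m$, and $T^{-a}/m\le2T_1^{-a'}$. By (11), with a slightly smaller exponent to absorb the factor 2,
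$$N(T,T^{-a})\ge N(T_1,2T_1^{-a'})\ge e^{cT_1}.$$
Letting $a'$ decrease to $k/d-1$ completes the proof of (1). ∎

*Proof of Theorem 3.* For $\delta$-rearrangements, the integrals of $f$ differ by at most $CT\delta\|f\|_{C^1}$. So (i) is the break-up statement of Theorem 2 with $k=1$ and $\mathcal X=\{X_0\}$.

For (ii), take $\rho=T^{-2/d}$. Consider the functions $f=\sqrt{\omega(T)}\,f_\gamma$, for all large integers $T$ and all primitive $\gamma$ with $T/2\le T_\gamma\le T$. There are finitely many for each $T$, and they tend to zero in every $C^k$. Hence $X_0$ and the fields $X_0/(1+f)$ form a hyperbolic family.

Under $X_0/(1+f)$, an orbit $\gamma'$ has period $T_{\gamma'}+\oint_{\gamma'}f$. If the periods of $\gamma$ and $\gamma'$ agree to $\omega(T)$ throughout the family, the two differences in (10) are at most $\omega(T)$ and $2\sqrt{\omega(T)}$. Lemmas 7 and 8 finish the proof. ∎

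## Semiclassical phases of bunches

The Heisenberg time is a power of $1/\hbar$. Apply Theorem 1 to a compact family of Hamiltonians near one with an Anosov energy shell, with $T$ any fixed power of $1/\hbar$. For all $A,\varepsilon>0$, the orbits up to that time fall into at most $\exp(\hbar^{-\varepsilon})$ bunches. Within each bunch, the factors $J^{-1/2}e^{iS/\hbar}$, where $S$ is the action, agree to relative accuracy $O(\hbar^A)$ for every Hamiltonian in the family.

Averaging over the family therefore cannot dephase these factors within a bunch. This is a term-by-term statement. It does not bound the error in the full Gutzwiller sum, whose terms have exponentially large total modulus, and it does not prove random-matrix statistics.

## Conclusion

Almost every long orbit of a smooth Anosov flow belongs to a bunch that carries the full entropy and whose degeneracy holds to all orders in $1/T$ across an entire smooth family. For volume-preserving flows, the typical exponentially large bunch cannot be made tighter than $T^{-1/d}$ in phase space, although its members agree in action far more closely. Our proofs require smooth flows, so billiards with singularities are not covered. The optimal rate for real-analytic families also remains open.
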